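\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Strong approximation in combs]{Strong approximation of Brownian motion in comb-shaped domains and graphs.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study reflected Brownian motion in a planar comb with a spine of width $\ep$, and teeth of width $\alpha\ep^2$ placed $\ep$ apart. Cohn, Iyer, Nolen and Pego proved that it converges weakly, as $\ep\to0$, to a process driven by a sticky Brownian motion. For every starting point, we couple the two processes so that their paths stay within $O(\ep|\ln\ep|)$ of each other on bounded time intervals, outside an event whose probability is an arbitrarily high power of $\ep$. The exponent of $\ep$ is optimal. Moreover, the logarithm cannot be removed entirely: the worst case Prokhorov distance is at least $c\ep|\ln\ep|^{1/2}$. The same upper bound holds on comb-shaped graphs. The main step is an exact formula for the time needed to climb a tooth, which shows that the narrow entrance acts as an extra length of tooth.
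\end{abstract}
\maketitle

\section{Introduction.}

A particle diffusing along a channel with many dead ends is delayed by its visits to them. Combs are the usual idealization of this effect (see \cite{Young,CINP} and the references there). Cohn, Iyer, Nolen and Pego \cite{CINP} identified the scaling limit of Brownian motion in a comb when the spine and the teeth have comparable volume. Their argument is based on compactness and gives no rate. Here we determine the rate of convergence on path space up to a logarithmic factor. Domains are discussed in Section~\ref{s:idomain}, and graphs in Section~\ref{s:igraph}.

\subsection{The Rate of Convergence in Comb-Shaped Domains.}\label{s:idomain}

Fix $\alpha>0$ and $h_0\in(0,\infty]$. Put $w=\alpha\ep^2$ and $\hat x=\dist(x,\ep\Z)$, and let
\[
 \Omega_\ep=\bigl(\R\times(-\ep,0)\bigr)\cup\{(x,y):\hat x<w/2,\ 0\le y<h_0\}.
\]
The \emph{spine} is $\R\times[-\ep,0]$. The components of $\Omega_\ep\cap\{y>0\}$ are the \emph{teeth}, and the segments where they meet the spine are the \emph{gates}. Let $Z^\ep=(X^\ep,Y^\ep)$ be normally reflected Brownian motion in $\overline\Omega_\ep$. For $z=(x,y)$ write $z^+=(x,y^+)$, and set $Z^{\ep,+}=(Z^\ep)^+$.

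The limit process $Z=(X,Y)$ is defined as follows. The coordinate $Y$ is a sticky Brownian motion: it solves
\begin{equation}\label{e:Y}
 dY_t=\one_{\{Y_t>0\}}\,dB_t+\frac\alpha2\one_{\{Y_t=0\}}\,dt
\end{equation}
in $[0,h_0)$, and is reflected normally at $h_0$ if $h_0<\infty$. The other coordinate is
\begin{equation}\label{e:X}
 X_t=X_0+\bar W(S_t),\qquad S_t=\int_0^t\one_{\{Y_s=0\}}\,ds,
\end{equation}
where $\bar W$ is a Brownian motion independent of $Y$. In the notation of \cite{CINP}, $S_t=\frac2\alpha L^Y_t(0)$. Theorem~1.1 of \cite{CINP} states that $Z^{\ep,+}\to Z$ weakly whenever the initial laws converge. Our main result strengthens this to a pathwise estimate. We write $\|f\|_T=\sup_{t\le T}|f(t)|$.

\begin{theorem}\label{t:main}
Let $T>0$. There is $\ep_0=\ep_0(\alpha,h_0,T)>0$ with the following property. For every $\ep\le\ep_0$ and $z\in\overline\Omega_\ep$, the process $Z^\ep$ started at $z$ and the process $Z$ started at $z^+$ can be constructed on one probability space so that
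\begin{equation}\label{e:main}
 \P\bigl(\|Z^{\ep,+}-Z\|_T>C_q\,\ep|\ln\ep|\bigr)\le C_q\,\ep^q
 \qquad\text{for all } q\ge1 .
\end{equation}
The constant $C_q$ depends only on $q,\alpha,h_0$ and $T$.
\end{theorem}

This is close to the best possible. Let $\mathcal W_p(\ep,z)$ and $d_{\rm P}(\ep,z)$ be the $p$-Wasserstein and Prokhorov distances between the laws of these two processes on $C([0,T];\R^2)$, equipped with $\|\cdot\|_T$.

\begin{theorem}\label{t:sharp}
Let $1\le p<\infty$. There are $c,C,C_p>0$ such that for all small $\ep$,
\begin{gather}
 c\,\ep\le\sup_{z\in\overline\Omega_\ep}\mathcal W_p(\ep,z)\le C_p\,\ep|\ln\ep|,\label{e:wass}\\
 c\,\ep|\ln\ep|^{1/2}\le\sup_{z\in\overline\Omega_\ep}d_{\rm P}(\ep,z)\le C\,\ep|\ln\ep|.\label{e:prok}
\end{gather}
Furthermore, both distances are at least $c\ep$ for every $z$ in the spine.
\end{theorem}

Thus the exponent of convergence is exactly $1$, and \eqref{e:main} is false without a logarithmic factor. We do not determine the exact power of the logarithm. The upper bounds extend to arbitrary initial laws by averaging over $z$. Since the law of $Z$ is continuous in its starting point, they contain Theorem~1.1 of \cite{CINP}.

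They also quantify the consequences drawn there. Given $u_0$, the function $u^\ep(z,t)=\E^zu_0(Z^{\ep,+}_t)$ solves the Neumann heat equation in $\Omega_\ep$, and $u(z,t)=\E^zu_0(Z_t)$ solves the effective system of \cite[\S1.1]{CINP}.

\begin{corollary}\label{c:pde}
If $u_0$ is bounded and Lipschitz, then for small $\ep$, all $z=(x,y)\in\overline\Omega_\ep$ and all $t\le T$,
\begin{gather*}
 |u^\ep(z,t)-u(z^+,t)|\le C\operatorname{Lip}(u_0)\,\ep|\ln\ep|,\\
 \bigl|\E^z|X^\ep_t-x|^2-\E^{z^+}S_t\bigr|\le C\ep|\ln\ep|.
\end{gather*}
\end{corollary}

We know of no earlier rate of convergence for this model. Sticky limits of reflected Brownian motion in other narrow domains were obtained by Spiliopoulos \cite{Spi} and Hsu \cite{Hsu}, in the sense of weak convergence. Hsu also proves that the escape time through a bottleneck is asymptotically exponential. For the narrow escape problem in general, see \cite{HS,CLNV}.

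We briefly explain the difficulty. The obvious coupling writes $Z^\ep$ and $Z$ as time changes of the same Brownian motions. One expects the clocks to differ by at least $\ep$, and hence the paths to differ by at least $\ep^{1/2}$. We avoid this loss in a different way for each coordinate.

For the vertical coordinate, we compute the Laplace transform of the time needed to climb from a gate to height $\ep$. It shows that a gate behaves like an extra piece of tooth, of length $b\asymp\ep^2|\ln\ep|$. This is an analogue of Rayleigh's end correction for a pipe. Once the limit process is shifted by $b$, all $O(1/\ep)$ climbs can be coupled with a \emph{total} time error of order $\ep^2|\ln\ep|$. The same length $b$ produces the lower bound in \eqref{e:prok}. The oscillation estimate on which \cite{CINP} relies is not needed.

For the horizontal coordinate, the symmetry of the comb yields an embedded simple random walk, which was used in \cite[\S3.1]{CINP} to prove tightness. We apply the Koml\'os--Major--Tusn\'ady theorem \cite{KMT} to this walk. We then absorb the fluctuations of its clock by building a second Brownian motion that is independent of the clock. This last idea is due to Merlev\`ede and Rio \cite{MR}, who used it for a Poisson clock. We prove the martingale version that we need.

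\subsection{The Rate of Convergence in Comb-Shaped Graphs.}\label{s:igraph}

The second model in \cite{CINP} is a diffusion on the graph $\mathcal C_\ep$ obtained by attaching a vertical edge of length $h_0$ to each point of $\ep\Z\subset\R$. It is a Brownian motion on each edge, is reflected at the tips, and obeys the gluing condition
\begin{equation}\label{e:glue}
 \alpha\ep\,\partial_yf+\partial_x^+f-\partial_x^-f=0\qquad\text{on }\ep\Z\times\{0\}.
\end{equation}
It also converges weakly to $Z$ \cite[\S1.2]{CINP}.

Rates are known for some related discrete models. Cs\'aki, Cs\"org\H o, F\"oldes and R\'ev\'esz \cite{CCFR} approximate the rescaled simple random walk on the comb lattice with error $n^{-1/8+o(1)}$. The limit there is not sticky, and the error is $\ep^{1/2-o(1)}$ in terms of the spacing $\ep=n^{-1/4}$ of the teeth. For Markov chain approximations of sticky diffusions on intervals and finite graphs, the path space bounds in \cite{AKU,ALV,Ana} have exponent below $1/2$ in the spatial mesh. On $\mathcal C_\ep$ the exponent is again $1$.

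\begin{theorem}\label{t:graph}
Theorem~\ref{t:main} and the upper bounds in Theorem~\ref{t:sharp} hold for the diffusion on $\mathcal C_\ep$. Both distances are at least $c\ep$ for every starting point in the spine.
\end{theorem}

\subsection*{Plan of this paper}
Section~\ref{s:limit} fixes conventions and collects the properties of $Z$ that we use. Theorem~\ref{t:main} is proved in Section~\ref{s:domain}, and Theorem~\ref{t:sharp} and Corollary~\ref{c:pde} in Section~\ref{s:sharp}. Section~\ref{s:graph} treats the graph.

\section{The Limit Process.}\label{s:limit}

\subsection{Conventions and Standard Tools.}
Throughout, $\ep$ is small and
\[
 \Lambda=|\ln\ep|,\qquad \delta=\ep^2\Lambda .
\]
Constants $c,C>0$, and those implicit in $O(\cdot)$, never depend on $\ep$ or on the starting point. An event is \emph{negligible} if its probability is at most $C_q\ep^q$ for every $q$. For a random variable $\xi$ and a number $x=x(\ep)$, we write $\xi\lesssim x$ if for every $q$ there is $C_q$ such that
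\[
 \P(|\xi|>C_qx)\le C_q\ep^q .
\]
We enlarge probability spaces, and glue couplings along a common marginal, without comment. All our couplings are built from quantile couplings, maximal couplings and disintegrations, and so can be taken measurable in the starting point. We use three standard results.

\emph{Khas'minskii's lemma} \cite{Kha}. Let $A_t$ be the occupation time of a set by a strong Markov process, and let $\tau$ be a hitting time. If $\sup_z\E^zA_\tau\le K$, then $\sup_z\E^z\exp(A_\tau/(2K))\le2$.

\emph{The KMT theorem} \cite{KMT}. A simple random walk $\Sigma$ and a Brownian motion $B$ can be coupled so that $\P(\max_{k\le n}|\Sigma_k-B_k|>C\ln n+x)\le Ce^{-cx}$ for all $x>0$.

\emph{Reflected Brownian motion in a Lipschitz domain} \cite{BH,FT}. The process $Z^\ep$ is a strong Markov diffusion with a transition density, defined from every point of $\overline\Omega_\ep$. Its Dirichlet form is $\frac12\int|\nabla f|^2$ on $H^1$. It satisfies $dZ^\ep=dB-\nu\,dL^\partial$, where $B$ is a planar Brownian motion, $\nu$ is the outward normal and $L^\partial$ is the boundary local time. Consequently, for $g\in C^{1,1}_b(\overline\Omega_\ep)$ and bounded stopping times $\tau$,
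\begin{equation}\label{e:ito}
 \E^zg(Z^\ep_\tau)-g(z)=\frac12\E^z\int_0^\tau\Delta g(Z^\ep_s)\,ds-\E^z\int_0^\tau\partial_\nu g(Z^\ep_s)\,dL^\partial_s .
\end{equation}

\subsection{Continuity and Scaling.}
Let $\bar B$ be Brownian motion reflected at $0$ and $h_0$, and let $L$ be its reflection term at $0$. Then $Y_t=\bar B(\Theta_t)$ and $S_t=t-\Theta_t$, where $\Theta$ is the inverse of $s\mapsto s+\frac2\alpha L_s$ \cite[\S2.1]{CINP}. Both clocks are $1$-Lipschitz, and $\bar B$ has the law of a $1$-Lipschitz function of a Brownian motion. Gaussian tails and a union bound therefore give the following. If $f$ is a Brownian motion or the process $Z$, and $D$ is any random variable, then
\begin{equation}\label{e:mod}
 D\lesssim\delta\quad\Longrightarrow\quad
 \sup\{|f(t)-f(s)|:s,t\le C,\ |t-s|\le D\}\lesssim\ep\Lambda .
\end{equation}
No independence between $D$ and $f$ is required.

By \eqref{e:Y} and \eqref{e:X}, for $r>0$ the process $rZ_{t/r^2}$ is the limit process with parameters $(\alpha/r,rh_0)$ in place of $(\alpha,h_0)$.

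\subsection{Hitting Times.}
All the hitting times we need have Laplace transforms of one form. For one dimensional diffusions such spectral representations are classical \cite{Kent}. We call $R$ \emph{admissible with parameters} $(\beta,\rho)$ if $\beta>0$ and
\[
 R(\lambda)=\frac\beta\lambda+\sum_{n\ge1}\frac{c_n}{\lambda+\mu_n},
 \qquad c_n\ge0,\quad\mu_n\ge\ep^{-2},\quad\rho=\sum_{n\ge1}\frac{c_n}{\mu_n}<\infty .
\]
For $a>0$, and with $k=\sqrt{2\lambda}$, define
\begin{gather}
 H_a(\lambda)=\frac{\tanh ak}{k}=\sum_{n\ge0}\frac{1/a}{\lambda+(2n+1)^2\pi^2/(8a^2)},\label{e:H}\\
 \varphi_{a,R}(\lambda)=\frac1{\cosh ak}\,\frac{R(\lambda)}{R(\lambda)+H_a(\lambda)} .\label{e:phi}
\end{gather}
These functions arise through two observations. First, if $\lambda>0$ and $u''=2\lambda u$ on $[b,b+a]$, then
\begin{equation}\label{e:ode}
 u(b)=R(\lambda)u'(b)\quad\Longrightarrow\quad u(b)=\varphi_{a,R}(\lambda)\,u(b+a).
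\end{equation}

Second, let $\mathcal E$ be a closed nonnegative form whose domain $\mathcal V$ is compactly embedded in a Hilbert space with inner product $(\cdot,\cdot)$. Let $\phi_n$ be its orthonormal eigenfunctions, and suppose that the eigenvalues satisfy $\mu_0=0$ and $\mu_n\ge\ep^{-2}$ for $n\ge1$. Let $\ell$ be a continuous linear functional on $\mathcal V$ with $\ell(\phi_0)\ne0$. Suppose that $u\in\mathcal V$ and $\Phi\in\R$ satisfy
\begin{equation}\label{e:weak}
 \mathcal E(u,f)+\lambda(u,f)=\tfrac12\Phi\,\ell(f)\qquad\text{for all }f\in\mathcal V .
\end{equation}
Taking $f=\phi_n$ and summing gives $\ell(u)=R(\lambda)\Phi$, with $R(\lambda)=\frac12\sum_{n\ge0}\ell(\phi_n)^2/(\lambda+\mu_n)$. This $R$ is admissible, and
\begin{equation}\label{e:param}
 \beta=\frac{\ell(\phi_0)^2}2,\qquad
 \rho=\sup_{0\ne f\in\mathcal V,\ f\perp\phi_0}\frac{\ell(f)^2}{2\mathcal E(f,f)} .
\end{equation}

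\begin{lemma}\label{l:sticky}
Let $0\le b\le\ep$ and $0<a<h_0-b$. The time taken by $Y$ to go from $b$ to $b+a$ has Laplace transform $\varphi_{a,R}$, where $R$ is admissible with $\beta=\alpha/(2+2\alpha b)$ and $\rho=b+O(b^2)$. If $b=0$, then $R(\lambda)=\alpha/(2\lambda)$.
\end{lemma}

\begin{proof}
Let $u(y)=\cosh ky+\frac k\alpha\sinh ky$. By \eqref{e:Y}, $e^{-\lambda t}u(Y_t)$ is a martingale up to the hitting time, so the transform is $u(b)/u(b+a)$. By \eqref{e:ode} this equals $\varphi_{a,R}$ with
\[
 R(\lambda)=\frac{u(b)}{u'(b)}=\frac{\alpha\cosh kb+k\sinh kb}{k(\alpha\sinh kb+k\cosh kb)} .
\]
The case $b=0$ follows. For $b>0$, integration by parts gives \eqref{e:weak} on $H^1(0,b)$, with
\[
 \mathcal E(f,g)=\frac12\int_0^bf'g',\qquad (f,g)=\int_0^bfg+\frac{f(0)g(0)}\alpha,
\]
$\ell(f)=f(b)$ and $\Phi=u'(b)$. A nonzero eigenvalue $\omega^2/2$ satisfies $\alpha\sin\omega b+\omega\cos\omega b=0$, so it exceeds $\pi^2/(8b^2)\ge\ep^{-2}$. Hence $R$ is admissible. Its parameters are read off from the expansion $R(\lambda)=\beta/\lambda+\rho+o(1)$ at $\lambda=0$.
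\end{proof}

\section{Comb-Shaped Domains (Theorem~\ref{t:main}).}\label{s:domain}

We cut vertical paths into pieces relative to a \emph{base level} $b\ge0$. Consider a path that starts at or below $b$. Its \emph{ascent} number $0$ lasts until it first reaches $b+\ep$. \emph{Descent} number $0$ then lasts until it returns to $b$, ascent number $1$ until it next reaches $b+\ep$, and so on. Let $\sigma_i$ be the duration of ascent $i$. Let $e_i$ be the path during descent $i$, with $b$ subtracted and time measured from the start of that descent. Let $U(t)$ be the time spent in ascents before time $t$.

For $Y^\ep$ we use base level $0$, and keep the notation $\sigma_i,e_i,U$. We compare $Z^\ep$ with a slightly dilated limit process. Given $b>0$ and $Z$ with $Y_0=0$, put
\[
 r=1+\frac b{h_0},\qquad Z'_t=(X'_t,Y'_t)=r\,(Z_{t/r^2}-Z_0),
\]
where $r=1$ if $h_0=\infty$. The parameters of $Z'$ are $\alpha'=\alpha/r$ and $h_0+b$. For $Y'$ we use base level $b$, and write $\sigma_i',e_i',U'$. The dilation is chosen so that $e_i$ and $e_i'$ have the same law. Both are Brownian motions started at $\ep$, reflected at $h_0$ and stopped at $0$.

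Theorem~\ref{t:main} rests on two propositions. In both, $Z^\ep$ starts at an arbitrary point of the spine.

\begin{proposition}\label{p:vert}
There are $b\in(0,C\delta]$ and $N\le C/\ep$, and a coupling of $(\sigma_i,e_i)_{i\le N}$ with $(\sigma'_i,e'_i)_{i\le N}$, such that
\[
 D:=\sum_{i=0}^N|\sigma_i-\sigma_i'|\lesssim\delta .
\]
Moreover, outside a negligible event, $\sum_{i\le N}\sigma_i\ge T$ and $e_i=e_i'$ for all $i\le N$.
\end{proposition}

\begin{proposition}\label{p:hor}
There is a Brownian motion $W$, independent of $Y^\ep$, such that
\[
 \|X^\ep-X^\ep_0-W\circ U\|_T\lesssim\ep\Lambda .
\]
Likewise, if $0<b\le C\delta$, there is a Brownian motion $W'$, independent of $Y'$, such that $\|X'-W'\circ U'\|_T\lesssim\ep\Lambda$.
\end{proposition}

We first deduce the theorem from these.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that $z$ is in the spine. Sample the two finite sequences from the coupling in Proposition~\ref{p:vert}, and let $W=W'$ be a Brownian motion independent of both. By the independence in Proposition~\ref{p:hor}, the pair consisting of $(\sigma_i,e_i)_{i\le N}$ and $W$ has the same law as it has there. The same is true of the primed pair. We may thus sample $Z^\ep$ and $Z'$ from their conditional laws given these pairs, and then the conclusions of both propositions hold together.

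Discard the negligible event in Proposition~\ref{p:vert}. Let $t\mapsto t'$ map each ascent and descent of $Y^\ep$ with index at most $N$ affinely onto the corresponding one of $Y'$. This map is defined on all of $[0,T]$, and
\[
 |t-t'|\le D,\qquad |U(t)-U'(t')|\le D,\qquad |(Y^\ep_t)^+-Y'_{t'}|\le\ep+b .
\]
Since $U'$ is $1$-Lipschitz, $\|U-U'\|_T\le2D$. Applying \eqref{e:mod} to $Z'$ and to $W$, and using Proposition~\ref{p:hor}, we get $\|Z^{\ep,+}-z^+-Z'\|_T\lesssim\ep\Lambda$. Now set $Z_t=z^++r^{-1}Z'_{r^2t}$. As $r=1+O(\delta)$, \eqref{e:mod} also gives $\|Z-z^+-Z'\|_T\lesssim\ep\Lambda$. This proves \eqref{e:main}.

If $z=(x,y)$ with $y>0$, then $Y^\ep$ is a Brownian motion reflected at $h_0$ until it first hits $0$. Up to that time take $Y=Y^\ep$ and $X=x$, so that $|X^\ep-X|\le w$. Afterwards use the strong Markov property and the coupling above, with $Z$ translated horizontally by at most $w$.
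\end{proof}

Proposition~\ref{p:vert} is proved in Section~\ref{s:vert} and Proposition~\ref{p:hor} in Section~\ref{s:hor}. The remaining subsections prove the lemmas stated there.

\subsection{Coupling the Ascents (Proposition~\ref{p:vert}).}\label{s:vert}

Let $G=(-w/2,w/2)\times\{0\}$, and let $\tau_a$ be the first time that $Y^\ep=a$. The first lemma shows that, when started uniformly on $G$, this hitting time has exactly the one dimensional form \eqref{e:phi}.

\begin{lemma}\label{l:cell}
Let $\ep\le a<h_0$, and let $Z_0^\ep$ be uniform on $G$. Then $\tau_a$ has Laplace transform $\varphi_{a,R}$, where $R$ is admissible with $\beta=\alpha/2$ and $c\delta\le\rho\le C\delta$. The function $R$ may depend on $a$, but $c$ and $C$ do not.
\end{lemma}

The second lemma shows that such a law is determined very accurately by $a$, $\beta$ and $\rho$.

\begin{lemma}\label{l:tail}
Let $\ep\le a\le1.1\ep$, and let $R$ be admissible with $\alpha/4\le\beta\le\alpha$ and $\rho\le C\delta$. Let $\sigma$ have Laplace transform $\varphi_{a,R}$, and realize it as a nonincreasing function of a uniform variable $V\in(0,1)$. Then there are $m,\kappa>0$ such that
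\begin{gather}
 m=\frac{a+\rho}\beta+\frac23a^2+O(\ep\delta),\qquad \kappa m=\frac a\beta+a^2+O(\ep\delta),\label{e:mk}\\
 \E\exp\Bigl(\frac{|\sigma-m\ln^+(\kappa/V)|}{4\ep^2}\Bigr)\le1+C\ep\Lambda .\label{e:expmom}
\end{gather}
In particular $m\asymp\ep$, $\kappa=1+O(\ep\Lambda)$, and $|\sigma-m\ln(1/V)|\lesssim\delta$.
\end{lemma}

Ascent $0$ does not start from the uniform law on a gate, and needs a separate statement.

\begin{lemma}\label{l:first}
Let $m$ be given by Lemmas~\ref{l:cell} and~\ref{l:tail} with $a=\ep$. For any starting point in the spine, $\tau_\ep$ can be coupled with a uniform variable $V$ so that $|\tau_\ep-m\ln(1/V)|\lesssim\delta$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:vert}]
Apply Lemmas~\ref{l:cell} and~\ref{l:tail} with $a=\ep$, and let $\rho,m,\kappa$ be the resulting numbers. Choose
\[
 b=\rho,\qquad N=\lceil8T/m\rceil .
\]

\emph{Step 1: Independence.} The variables $\sigma_0',e_0',\sigma_1',e_1',\dots$ are independent by the strong Markov property. For $Z^\ep$ this is almost true. During a descent its two coordinates are independent reflected Brownian motions, the horizontal one in an interval of length $w$. Condition on the past before descent $i$, and on the path $e_i$, whose duration we denote by $|e_i|$. The endpoint of the descent is then within $Ce^{-|e_i|/w^2}$, in total variation, of the uniform law on its gate. Moreover,
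\[
 \E e^{-|e_i|/w^2}\le2e^{-\sqrt2\,\ep/w}\le2e^{-c/\ep}.
\]
Replace the endpoints by uniform ones, one descent at a time. This changes the law of $(\sigma_i,e_i)_{i\le N}$ by at most $CNe^{-c/\ep}$ in total variation. At the cost of a negligible event, we may therefore assume that all these variables are independent, and that $\sigma_1,\dots,\sigma_N$ have the law in Lemma~\ref{l:cell} with $a=\ep$.

Take $e_i'=e_i$. Independently of these, realize both $\sigma_i$ and $\sigma_i'$, for $1\le i\le N$, as nonincreasing functions of $V_i$, where the $V_i$ are independent and uniform. Lemma~\ref{l:tail} gives $\P(\sigma_1>m)\ge1/4$. By the binomial tail bound, $\sum_{i\le N}\sigma_i\ge Nm/8\ge T$ outside a negligible event.

\emph{Step 2: Ascents $1,\dots,N$.} By Lemma~\ref{l:sticky}, applied to $Y'$, the transform of $\sigma_1'$ is $\varphi_{\ep,R'}$, where $R'$ has parameters $\beta'=\alpha/2+O(\delta)$ and $\rho'=\rho+O(\delta^2)$. By \eqref{e:mk}, the corresponding numbers $m',\kappa'$ satisfy
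\[
 m'-m=O(\ep\delta),\qquad \kappa'-\kappa=O(\delta).
\]
This is where the choice $b=\rho$ is used. It follows that
\[
 \sum_{i=1}^N\Bigl|m\ln^+\frac\kappa{V_i}-m'\ln^+\frac{\kappa'}{V_i}\Bigr|
 \le C\ep\delta\sum_{i=1}^N\Bigl(1+\ln\frac1{V_i}\Bigr)\lesssim\delta .
\]
By \eqref{e:expmom} and independence,
\[
 \E\exp\Bigl(\frac1{4\ep^2}\sum_{i=1}^N\Bigl|\sigma_i-m\ln^+\frac\kappa{V_i}\Bigr|\Bigr)\le(1+C\ep\Lambda)^N\le e^{C\Lambda}.
\]
By Markov's inequality the sum in the exponent is $\lesssim\ep^2\Lambda=\delta$. The same holds for the primed variables. Hence $\sum_{i=1}^N|\sigma_i-\sigma_i'|\lesssim\delta$.

\emph{Step 3: Ascent $0$.} The time $\sigma_0'$ is the passage time of $Y'$ from $0$ to $\ep+b$. Lemma~\ref{l:tail} applies to it with $a=\ep+b$ and parameters $(\alpha'/2,0)$. By \eqref{e:mk}, its constant $m''$ equals $m+O(\ep\delta)$. Thus $|\sigma_0'-m\ln(1/V_0)|\lesssim\delta$ for a uniform variable $V_0$. Using the same $V_0$ in Lemma~\ref{l:first}, independently of all other variables, gives $|\sigma_0-\sigma_0'|\lesssim\delta$.
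\end{proof}

\subsection{The Cell Problem (Lemma~\ref{l:cell}).}

The idea is to separate the horizontal average in the tooth from everything else.

\begin{proof}[Proof of Lemma~\ref{l:cell}]
Let $Q=(-\ep/2,\ep/2)\times(-\ep,0)$ and $P=(-w/2,w/2)\times(0,a)$. Folding across the lines $\hat x=\ep/2$ turns $Z^\ep$, up to time $\tau_a$, into reflected Brownian motion in the cell $Q\cup G\cup P$. For $f,g\in H^1(Q)\oplus H^1(P)$ put
\[
 (f,g)=\frac1w\int_{Q\cup P}fg,\qquad \mathcal E(f,g)=\frac1{2w}\int_{Q\cup P}\nabla f\cdot\nabla g .
\]
Fix $\lambda>0$. The function $u(z)=\E^ze^{-\lambda\tau_a}$ is the $\lambda$-equilibrium potential of the top edge of $P$. That is, $u$ is in $H^1$ of the cell, equals $1$ on the top edge, and satisfies
\begin{equation}\label{e:equil}
 \mathcal E(u,F)+\lambda(u,F)=0
\end{equation}
for every $F$ in $H^1$ of the cell that vanishes on the top edge. Let $\bar u(y)$ be the horizontal average of $u$ in $P$. Test functions depending only on $y$ show that $\bar u''=2\lambda\bar u$ on $(0,a)$. Also $\bar u(a)=1$, and $\bar u(0)$ is the transform we want.

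Let $\ell(f)$ be the average over $G$ of the trace of $f|_Q$. Let $\mathcal V$ be the closed subspace of $H^1(Q)\oplus H^1(P)$ defined by three conditions: $f|_P$ has zero horizontal averages; it vanishes on the top edge; and the traces on $G$ satisfy $f|_Q-f|_P=\ell(f)$. This space is compactly embedded in $L^2$. It contains the unit vector $\phi_0=\sqrt\alpha\,\one_Q$, which has zero energy. If $f\perp\phi_0$, the Poincar\'e inequalities on $Q$ and on the horizontal sections of $P$ give $\mathcal E(f,f)\ge\frac{\pi^2}{2\ep^2}(f,f)$.

The function $\tilde u=u-\one_P\bar u$ lies in $\mathcal V$, and $\ell(\tilde u)=\bar u(0)$. For $f\in\mathcal V$, the function $F=f+\ell(f)\one_P\,(1-y/a)$ has no jump across $G$, so it may be used in \eqref{e:equil}. On $P$, functions of $y$ are orthogonal in both forms to functions with zero horizontal averages. Therefore
\[
 \mathcal E(\tilde u,f)+\lambda(\tilde u,f)
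 =-\ell(f)\int_0^a\Bigl(-\frac{\bar u'}{2a}+\lambda\bar u\Bigl(1-\frac ya\Bigr)\Bigr)dy
 =\frac12\bar u'(0)\,\ell(f).
\]
This is \eqref{e:weak}. Hence $\bar u(0)=R(\lambda)\bar u'(0)$ with $R$ admissible, and $\bar u(0)=\varphi_{a,R}(\lambda)$ by \eqref{e:ode}. By \eqref{e:param}, $\beta=\alpha/2$ and
\[
 \rho=w\,\sup\Bigl\{\frac{\ell(f)^2}{\int_{Q\cup P}|\nabla f|^2}:0\ne f\in\mathcal V,\ \int_Qf=0\Bigr\}.
\]

It remains to show that this supremum is of order $\Lambda$. For the upper bound, drop the integral over $P$ and rescale $Q$ to a unit square, so that $G$ has length $\alpha\ep$. The Neumann cosine mode with horizontal and vertical frequencies $(i,j)$ has average $O(\min\{1,(i\ep)^{-1}\})$ over $G$. By Cauchy--Schwarz, the supremum is at most
\[
 C\sum_{(i,j)\ne(0,0)}\frac{\min\{1,(i\ep)^{-2}\}}{i^2+j^2}
 \le C+C\sum_{i\ge1}\frac{\min\{1,(i\ep)^{-2}\}}i\le C\Lambda .
\]
For the lower bound, let $f=0$ on $P$. On $Q$, let $f$ be $\ln^+\bigl(\ep/(2\max\{|z|,w\})\bigr)$ minus its mean, which is $O(1)$. The trace of $f|_Q$ is constant on $G$, so $f\in\mathcal V$. Finally, $\ell(f)\ge\Lambda-C$ and $\int_Q|\nabla f|^2\le\pi\Lambda+C$.
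\end{proof}

\subsection{Inverting the Laplace Transform (Lemma~\ref{l:tail}).}

\begin{proof}[Proof of Lemma~\ref{l:tail}]
Put $\gamma=1/(2\ep^2)$ and $\varphi=\varphi_{a,R}$, and write $R+H_a=\beta/\lambda+K$. Since $\pi^2/8>1.1^2$, \eqref{e:H} shows that $K$ is a sum of terms $c'/(\lambda+\mu)$ with $c'\ge0$ and $\mu\ge2\gamma$, and that $\cosh ak$ has no zeros in $\Re\lambda>-2\gamma$. Thus $\varphi$ is meromorphic there and regular at $0$, and its poles are zeros of $\beta/\lambda+K$.

\emph{Step 1: The pole.} The imaginary part of $\beta/\lambda+K$ vanishes only for real $\lambda$, and the function is positive for $\lambda>0$. Its zeros are therefore the points $-\theta$ with $\theta K(-\theta)=\beta$. On $[0,\gamma]$ the left side has positive derivative, starts at $0$, and is at least $a\theta$. So there is exactly one zero in $\Re\lambda\ge-\gamma$. It is simple, and $\theta\le\beta/a\le C/\ep$. Set $m=1/\theta$. Then
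\[
 \beta m=K(-\theta)=\frac{\tan(a\sqrt{2\theta})}{\sqrt{2\theta}}+\rho\,(1+O(\ep))
 =a+\frac23a^3\theta+\rho+O(\ep\delta).
\]
This first gives $\theta=(\beta/a)(1+O(\delta/\ep))$. Substituting back gives the formula for $m$ in \eqref{e:mk}.

\emph{Step 2: The remainder.} Let $\Re\lambda\ge-\gamma$ and $|\lambda|\ge\gamma$. Then $|R|\le\beta/\gamma+2\rho\le C\delta$. All terms of $K$ lie in one closed quadrant. So $|K|$ is at least the modulus of the term $n=0$ in \eqref{e:H}, which is at least $c/(\ep|\lambda|)$. For small $\ep$ this dominates $\beta/|\lambda|$, and hence $|R+H_a|\ge c/(\ep|\lambda|)$. Since $\Re(a^2\lambda)\ge-1>-\pi^2/8$, we also have $|\cosh ak|\ge c\exp(c\ep|\lambda|^{1/2})$. Altogether,
\[
 |\varphi(\lambda)/\lambda|\le C\ep\delta\exp(-c\ep|\lambda|^{1/2}).
\]
In the inversion formula
\[
 \P(\sigma\le t)=\frac1{2\pi i}\int_{\Re\lambda=\gamma}e^{\lambda t}\,\frac{\varphi(\lambda)}\lambda\,d\lambda
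\]
we may therefore move the contour to $\Re\lambda=-\gamma$. The residue at $0$ is $1$. Define $\kappa$ so that the residue at $-\theta$ is $-\kappa e^{-t/m}$. We obtain
\begin{equation}\label{e:tail}
 |\P(\sigma>t)-\kappa e^{-t/m}|\le C\ep\delta\,\ep^{-2}e^{-\gamma t}=C\ep\Lambda e^{-\gamma t},\qquad t\ge0 .
\end{equation}
Integrating in $t$ gives $\E\sigma=\kappa m+O(\ep\delta)$. Since $\E\sigma=-\varphi'(0)=a/\beta+a^2$, this completes the proof of \eqref{e:mk}.

\emph{Step 3: The coupling.} Let $\tilde\sigma=m\ln^+(\kappa/V)$ and $s=\gamma/2$. Then $\P(\tilde\sigma>t)=\min\{1,\kappa e^{-t/m}\}$, and for each $t$ the events $\{\sigma>t\}$ and $\{\tilde\sigma>t\}$ are nested. As both variables are nonnegative,
\[
 \E e^{s|\sigma-\tilde\sigma|}-1\le\E|e^{s\sigma}-e^{s\tilde\sigma}|
 =\int_0^\infty se^{st}\,|\P(\sigma>t)-\P(\tilde\sigma>t)|\,dt .
\]
By \eqref{e:tail} the right side is at most $C\ep\Lambda$, which is \eqref{e:expmom}. The last assertion follows from Markov's inequality and $|\tilde\sigma-m\ln(1/V)|\le m|\ln\kappa|\le C\delta$.
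\end{proof}

\subsection{The Horizontal Motion (Proposition~\ref{p:hor}).}\label{s:hor}

The comb has two families of lines of symmetry, the \emph{midlines} $M=\{\hat x=\ep/2\}$ and the \emph{axes} $J=\{\hat x=0\}$. Let $\tau_M,\tau_J$ be their hitting times, and let $\tau_*$ be the first visit to $M$ after $\tau_J$. Split the part of $\overline\Omega_\ep$ below height $\ep$ into
\[
 F_0=\{\hat x\le w/2,\ y\le\ep\},\qquad F_1=\{\hat x>w/2\}.
\]
Let $A^0_t,A^1_t$ be the occupation times of these sets by $Z^\ep$, and let $A=A^0+A^1$. Descents take place in the teeth and ascents below height $\ep$, so
\begin{equation}\label{e:sandwich}
 dA^1\le dU\le dA^0+dA^1 .
\end{equation}

\begin{lemma}\label{l:occ}
The times $\tau_M$ and $\tau_J$ are almost surely finite, and the following hold.
\begin{enumerate}
\item For all $z$, $\E^zA_{\tau_M}\le C\ep^2$ and $\E^z\tau_J\le\ep^2/4$.
\item For $z$ in the spine, $\P^z(\tau_\ep<\tau_M)\le C\ep\Lambda$.
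\item For $z\in M$, $\E^zA^1_{\tau_*}=\ep^2/2+O(\ep^3)$ and $\E^zA^0_{\tau_*}=O(\ep^3)$.
\end{enumerate}
\end{lemma}

The next lemma replaces a Brownian motion sampled at equal time steps by another one sampled along a random clock.

\begin{lemma}\label{l:clock}
Let $v=\ep^2/2$, and let $n$ be a power of two with $1\le nv\le C$. Let $\zeta_1,\dots,\zeta_n>0$ be adapted to a filtration $(\mathcal F_k)$, with
\begin{equation}\label{e:clockhyp}
 \bigl|\E(\zeta_k\mid\mathcal F_{k-1})-v\bigr|\le C\ep^3,\qquad
 \E\bigl(e^{c\zeta_k/\ep^2}\mid\mathcal F_{k-1}\bigr)\le C .
\end{equation}
Put $t_k=\zeta_1+\dots+\zeta_k$. Let $B$ be a Brownian motion independent of a $\sigma$-algebra $\mathcal G\supseteq\mathcal F_n$. Then there is a Brownian motion $W$, also independent of $\mathcal G$, such that
\[
 \max_{k\le n}|W(t_k)-B(kv)|\lesssim\ep\Lambda .
\]
Moreover, $\max_k\zeta_k\lesssim\delta$ and $|t_n-nv|\lesssim\ep\Lambda$.
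\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:hor}]
Let $n$ be the power of two with $T+1\le nv<2T+2$.

\emph{The comb.} Let $s_0=\tau_M$, and let $s_1<s_2<\cdots$ be the subsequent alternating visits to $J$ and $M$. These times are determined by the folded process $\hat Z=(\dist(X^\ep,\ep\Z),Y^\ep)$. Write $X^\ep_{s_j}-X^\ep_{s_0}=\frac\ep2\Sigma_j$, so that $\Sigma$ has steps $\pm1$. Reflect the path after time $s_j$ in the vertical line through $Z^\ep_{s_j}$. By symmetry and the strong Markov property, this preserves the law of $Z^\ep$. It leaves $\hat Z$ unchanged and reverses all later steps of $\Sigma$. Composing two consecutive reflections reverses a single step. Hence $\Sigma$ is a simple random walk independent of $\mathcal G=\sigma(\hat Z)$. Applying the KMT theorem to $\Sigma$ gives a Brownian motion $B$, independent of $\mathcal G$, with
\[
 \max_{k\le n}|X^\ep_{s_{2k}}-X^\ep_{s_0}-B(kv)|\lesssim\ep\Lambda .
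\]

Let $\zeta_k=U(s_{2k})-U(s_{2k-2})$, and let $\mathcal F_k$ be generated by $\hat Z$ up to time $s_{2k}$. The first condition in \eqref{e:clockhyp} follows from \eqref{e:sandwich} and Lemma~\ref{l:occ}(3). The second follows from Lemma~\ref{l:occ}(1) and Khas'minskii's lemma, applied on $[s_{2k-2},s_{2k-1}]$ and on $[s_{2k-1},s_{2k}]$. For the same reason $U(s_0)\lesssim\delta$.

Take $W$ from Lemma~\ref{l:clock}. Outside a negligible event, $s_{2n}\ge t_n>T$. If $s_{2k}\le t\le s_{2k+2}$ with $k<n$, then
\[
 |X^\ep_t-X^\ep_{s_{2k}}|\le\ep,\qquad |U(t)-t_k|\le U(s_0)+\max_j\zeta_j\lesssim\delta .
\]
If $t\le s_0$, then $|X^\ep_t-X^\ep_0|\le\ep$ and $U(t)\le U(s_0)$. The claim now follows from \eqref{e:mod} for $W$.

\emph{The limit process.} Here $X'=B\circ S'$, where $S'$ is the time spent by $Y'$ at $0$, and $B$ is independent of $\mathcal G=\sigma(Y')$. Let $s_k$ be the first time that $S'=kv$. It is finite, and $Y'_{s_k}=0$. Put $\zeta_k=U'(s_k)-U'(s_{k-1})$, and let $\mathcal F_k$ be generated by $Y'$ up to time $s_k$. With $a=\ep+b$, we have $v\le\zeta_k\le v+\eta_k$, where $\eta_k$ is the time spent in $(0,a]$ during $[s_{k-1},s_k]$.

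Let $f(y)=\int_0^y(a-s)^+ds$. By \eqref{e:Y},
\[
 f(Y'_t)-\frac{\alpha'a}2S'_t+\frac12\int_0^t\one_{\{0<Y'_s\le a\}}\,ds
\]
is a martingale. So from any height $y$, the expected time spent in $(0,a]$ before $S'$ has increased by $v$ is at most $\alpha'av+2f(y)$. This is $O(\ep^3)$ for $y=0$, and $O(\ep^2)$ for all $y$. Together with Khas'minskii's lemma for the Markov process $(Y',S')$, this gives \eqref{e:clockhyp}. Take $W'$ from Lemma~\ref{l:clock}. For $s_k\le t\le s_{k+1}$ we have $|S'_t-kv|\le v$ and $|U'(t)-t_k|\le\zeta_{k+1}$, and we conclude by \eqref{e:mod} as before.
\end{proof}

\subsection{Occupation Times Near a Tooth (Lemma~\ref{l:occ}).}

We use an explicit supersolution.

\begin{proof}[Proof of Lemma~\ref{l:occ}]
Let $\psi(y)=\int_0^y(\ep-s)^+ds$ for $y\in\R$. We first construct $g\in C^{1,1}_b(\overline\Omega_\ep)$, which is $\ep$-periodic in $x$ and constant on $M$, such that
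\begin{equation}\label{e:g}
 \partial_\nu g\ge0,\qquad \Delta g\le-\tfrac12\one_{F_0}+C\ep\one_{F_1},\qquad |g-\psi(y^+)|\le C\ep\delta .
\end{equation}
It suffices to work in $|x|\le\ep/2$. Define $\xi(x)$ by
\[
 \xi(0)=\xi'(0)=0,\qquad \xi''=\one_{\{|x|<w/2\}}-\frac w{\ep-w}\one_{\{|x|>w/2\}} .
\]
Then $\xi$ is even, $|\xi'|\le w/2$, and $\xi'(\pm\ep/2)=0$. Let $\chi(z)=\chi_0(|z|/w)$, where $\chi_0$ is a fixed smooth function with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\eta$ be the continuous function that is $0$ outside $[w,\ep/2]$, is $1$ on $[2w,\ep/4]$, and is affine on the two remaining intervals. Set $g=\psi(y)$ in the tooth. In the spine set $g=g_1+C_1\ep w\,g_2$, where
\[
 g_1=\chi\,\psi(y)-(1-\chi)\,\xi(x),\qquad g_2=-\int_0^{|z|}\frac{\eta(s)}s\,ds .
\]

Since $g=\psi(y)$ for $|z|<w$, the two definitions join smoothly across the gate. On $M$ the function $g$ is constant and $\partial_xg=0$, so the periodic extension is $C^{1,1}$. On the upper wall of the spine $\partial_\nu g=\ep\chi\ge0$, and on the rest of the boundary $\partial_\nu g=0$. In the spine $|g|\le C\ep w\Lambda\le C\ep\delta$.

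We check the Laplacian. In the tooth $\Delta g=-\one_{F_0}$. In the spine, outside the half annulus $w<|z|<2w$, we have $\Delta g_1\le-\one_{F_0}+C\ep$ and $\Delta g_2=-\eta'(|z|)/|z|\le16\ep^{-2}$. In the half annulus, $|\Delta g_1|\le C\ep/w$ and $\Delta g_2\le-1/(2w^2)$. Fixing $C_1$ large, and then taking $\ep$ small, yields \eqref{e:g}. By \eqref{e:ito}, for bounded stopping times $\tau$,
\begin{equation}\label{e:super}
 \E^zg(Z^\ep_\tau)+\tfrac14\E^zA^0_\tau\le g(z)+C\ep\,\E^zA^1_\tau .
\end{equation}
By dominated and monotone convergence this extends to finite $\tau$.

Let $d=(\ep-w)/2$. Between consecutive midlines, $f_1=((\hat x-w/2)^+)^2$ satisfies $\frac12\Delta f_1=\one_{F_1}$ and $\partial_\nu f_1=0$. Hence $\E^zA^1_{\tau_M}\le d^2$. Since $|g|\le C\ep^2$, \eqref{e:super} with $\tau=t\wedge\tau_M$ and $t\to\infty$ gives $\E^zA^0_{\tau_M}\le C\ep^2$. Recurrence of one dimensional Brownian motion implies $A_\infty=\infty$, so $\tau_M<\infty$. Using $f_1$ again, $\E^zA^1_{\tau_M}=d^2$ for $z\in J$.

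Between consecutive axes, $f_2=(\ep/2-\hat x)^2$ satisfies $\frac12\Delta f_2=1$ and $\partial_\nu f_2\le0$. Hence $\E^z\tau_J\le\ep^2/4$, and (1) is proved.

For (2), take $\tau=\tau_\ep\wedge\tau_M$ in \eqref{e:super}. Since $\psi(\ep)=\ep^2/2$, this gives $\frac12\ep^2\,\P^z(\tau_\ep<\tau_M)\le C\ep\delta$.

For (3), let $z\in M$. The expected time to reach $\{\hat x=w/2\}$ is $d^2$, so $d^2\le\E^zA^1_{\tau_J}\le\ep^2/4$. The return from $J$ to $M$ contributes $d^2$ more, which proves the first claim. The second is \eqref{e:super} with $\tau=\tau_*$, because $g$ is constant on $M$.
\end{proof}

\subsection{The Initial Ascent (Lemma~\ref{l:first}).}

We show that the process forgets its starting point quickly, using Nummelin's splitting technique \cite{Num}.

\begin{proof}[Proof of Lemma~\ref{l:first}]
Start $Z^\ep$ from any law on the spine. After the initial trip to $M$, divide the path into rounds. Each round consists of an outward trip from $M$ to $\Gamma=\{\hat x=\ep/4\}$, followed by a return trip to $M$. On an outward trip, $X^\ep$ is a Brownian motion and $Y^\ep$ is an independent reflected Brownian motion in $[-\ep,0]$. By scaling, if the trip starts at height $y$, the height on arrival has a density $f_y\ge c_0/\ep$, where $c_0\in(0,1)$ is an absolute constant. On arrival at height $y'$, declare a success with probability $c_0/(\ep f_y(y'))$. Given everything before the round, success has probability $c_0$, and given success, $y'$ is uniform.

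Let $\varsigma$ be the time of the first success, and define
\[
 \tilde\tau=(\tau_\ep-\varsigma)^+,\qquad p=\P(\varsigma<\tau_\ep).
\]
Height $\ep$ cannot be reached on an outward trip. Hence, by the strong Markov property,
\begin{equation}\label{e:regen}
 \P(\tilde\tau>t)=p\,\Psi(t),\qquad t\ge0,
\end{equation}
where $\Psi$ is the tail of $\tau_\ep$ from a uniform height on $\Gamma$. The function $\Psi$ does not depend on the initial law.

The expected number of trips to $M$ before $\varsigma$ is $1/c_0$, and each starts in the spine. So $1-p\le C\ep\Lambda$ by Lemma~\ref{l:occ}(2). By Lemma~\ref{l:occ}(1) and Khas'minskii's lemma, the increment of $cA/\ep^2$ over any trip has conditional exponential moment at most $2$. Therefore
\[
 \P(A_\varsigma>x\delta)\le(1-c_0)^j+4^je^{-cx\Lambda}\qquad\text{for all }j\ge1 .
\]
Taking $j$ to be a large multiple of $\Lambda$, and then $x$ large, gives
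\begin{equation}\label{e:forget}
 |\tau_\ep-\tilde\tau|=\tau_\ep\wedge\varsigma\le A_\varsigma\lesssim\delta .
\end{equation}

Suppose first that the initial law is uniform on $G$. By Lemma~\ref{l:tail} and \eqref{e:forget}, for every $q$ there is $C_q$ such that
\begin{equation}\label{e:twosided}
 e^{-(t+C_q\delta)/m}-C_q\ep^q\le\P(\tilde\tau>t)\le e^{-(t-C_q\delta)/m}+C_q\ep^q,\qquad t\ge0 .
\end{equation}
By \eqref{e:regen}, changing the initial law multiplies the middle term by a factor $1+O(\ep\Lambda)=e^{O(\delta/m)}$. So \eqref{e:twosided} holds, with larger constants, for every starting point in the spine. Now realize $\tilde\tau$ as a nonincreasing function of $V$. On the event $\{V>2C_q\ep^{q-1}\}$ we have $V\pm C_q\ep^q=Ve^{O(\ep)}$, and \eqref{e:twosided} gives $|\tilde\tau-m\ln(1/V)|\le C_q\delta+Cm\ep$. Since $q$ is arbitrary, this and \eqref{e:forget} prove the lemma.
\end{proof}

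\subsection{Changing the Clock (Lemma~\ref{l:clock}).}

We run L\'evy's midpoint construction on the two time grids with the same Gaussian variables.

\begin{proof}[Proof of Lemma~\ref{l:clock}]
A \emph{block} is a dyadic interval of integers $I=(i,l]\subseteq(0,n]$ with $\#I\ge\Lambda$. Write
\[
 |I|=v\,\#I,\qquad t(I)=t_l-t_i,\qquad B(I)=B(lv)-B(iv),
\]
and
\[
 x_I=\frac{\bigl|t(I)-|I|\bigr|}{|I|^{1/2}},\qquad y_I=\frac{|B(I)|}{|I|^{1/2}} .
\]
A \emph{branch} $\mathcal B$ consists of all blocks containing a given minimal block, together with their dyadic siblings. It has at most two blocks of each length, so $\#\mathcal B\le C\Lambda$. There are at most $n$ branches.

\emph{Step 1: Sums along branches.} We claim that
\begin{equation}\label{e:branch}
 \max_{\mathcal B}\sum_{I\in\mathcal B}x_I^2\lesssim\ep^2\Lambda,\qquad
 \max_{\mathcal B}\sum_{I\in\mathcal B}y_I^2\lesssim\Lambda .
\end{equation}
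Let $\xi_k=(\zeta_k-\E(\zeta_k\mid\mathcal F_{k-1}))/v$. By \eqref{e:clockhyp}, $\E(e^{s\xi_k}\mid\mathcal F_{k-1})\le e^{Cs^2}$ for $|s|\le c$. Fix a branch, and let $\Xi\in\R^{\mathcal B}$ have coordinates $\Xi_I=(\#I)^{-1/2}\sum_{k\in I}\xi_k$. For a unit vector $u\in\R^{\mathcal B}$,
\[
 u\cdot\Xi=\sum_kf_k\xi_k,\qquad\text{where}\quad f=\sum_{I\in\mathcal B}u_I(\#I)^{-1/2}\one_I .
\]
Summing a geometric series gives $\|f\|_{\ell^\infty}\le C\Lambda^{-1/2}$. Normalized indicators of blocks of sizes $2^j$ and $2^{j'}$ have inner product at most $2^{-|j-j'|/2}$, so $\|f\|_{\ell^2}\le C$. Hence $\E\exp(c\Lambda^{1/2}u\cdot\Xi)\le e^{C\Lambda}$. The unit sphere of $\R^{\mathcal B}$ has a $\frac12$-net with at most $5^{\#\mathcal B}\le e^{C\Lambda}$ points. A union bound over the net and the branches gives
\[
 \P\bigl(\max_{\mathcal B}|\Xi|>x\Lambda^{1/2}\bigr)\le e^{(C-cx)\Lambda},\qquad x>0 .
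\]
By \eqref{e:clockhyp}, $x_I\le\ep|\Xi_I|+C\ep|I|^{1/2}$. Since $\sum_{I\in\mathcal B}|I|\le C$, the first bound in \eqref{e:branch} follows. The second is proved in the same way, with $\xi_k$ the normalized increments of $B$.

For a minimal block, $|I|\le\delta$ and $t(I)\le|I|+x_I|I|^{1/2}$. Thus \eqref{e:branch} gives
\begin{equation}\label{e:minimal}
 \max_{I\text{ minimal}}t(I)\lesssim\delta,\qquad |t_n-nv|\le Cx_{(0,n]}\lesssim\ep\Lambda .
\end{equation}
This proves the last sentence of the lemma.

\emph{Step 2: Construction of $W$.} Put $W(0)=0$ and $W(t_n)=(t_n/(nv))^{1/2}B(nv)$. Let $I=(i,l]$ be a block that is not minimal, with midpoint $j$ and halves $I_-=(i,j]$ and $I_+=(j,l]$. Set
\[
 g_I=\frac{B(I_-)-B(I_+)}{|I|^{1/2}},\qquad p_I=\frac{t(I_-)}{t(I)},\qquad
 s_I=\Bigl(\frac{t(I_-)\,t(I_+)}{t(I)}\Bigr)^{1/2},
\]
and define recursively
\[
 W(t_j)=(1-p_I)W(t_i)+p_IW(t_l)+s_Ig_I .
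\]
Fill in the remaining times with independent Brownian bridges, and with an independent Brownian motion after $t_n$. The variables $g_I$ and $B(nv)/(nv)^{1/2}$ are independent standard normals, independent of $\mathcal G$. So, conditionally on $\mathcal G$, the process $W$ is a standard Brownian motion. In particular it is independent of $\mathcal G$.

\emph{Step 3: The error.} Let $\eta_k=W(t_k)-B(kv)$. Then $\eta_0=0$ and $|\eta_n|\le x_{(0,n]}\,y_{(0,n]}$. Since $B(jv)=\frac12(B(iv)+B(lv))+\frac12|I|^{1/2}g_I$,
\[
 \eta_j=(1-p_I)\eta_i+p_I\eta_l+\bigl(p_I-\tfrac12\bigr)B(I)+\bigl(s_I-\tfrac12|I|^{1/2}\bigr)g_I .
\]
With $x=x_{I_-}+x_{I_+}$, we have
\[
 \bigl|p_I-\tfrac12\bigr|\,|I|^{1/2}+\bigl|s_I-\tfrac12|I|^{1/2}\bigr|\le Cx .
\]
Indeed, if $x\le\frac14|I|^{1/2}$, then $t(I_\pm)/|I|\in[\frac14,\frac34]$, and the bound follows from the mean value theorem. Otherwise it follows from $0\le p_I\le1$ and $s_I^2\le t(I)\le|I|+x|I|^{1/2}$. Consequently
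\[
 |\eta_j|\le\max\{|\eta_i|,|\eta_l|\}+C(x_{I_-}+x_{I_+})(y_{I_-}+y_{I_+}).
\]
Iterate this down a branch, and use Cauchy--Schwarz and \eqref{e:branch}. The maximum of $|\eta_k|$ over the endpoints of minimal blocks is then $\lesssim(\ep^2\Lambda)^{1/2}\Lambda^{1/2}=\ep\Lambda$. The other values of $k$ are covered by \eqref{e:minimal} and by \eqref{e:mod}, applied to $B$ and $W$.
\end{proof}

\section{Sharpness of the Rate (Theorem~\ref{t:sharp}).}\label{s:sharp}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
\emph{Upper bounds.} The upper bound in \eqref{e:prok} is \eqref{e:main} with $q=1$. For \eqref{e:wass} we need a crude moment bound. If $Z^\ep$ completes $n_T$ circuits from $M$ to $J$ and back before time $T$, then $\|X^\ep-X^\ep_0\|_T\le\ep(n_T+2)$. Each circuit begins with the exit of a Brownian motion from an interval of radius $\ep/4$, and these exit times are independent. So $n_T$ has $L^{2p}$ norm $O(\ep^{-2})$. The displacement of $(Y^\ep)^+$ is at most $h_0$ if $h_0<\infty$. If $h_0=\infty$, it is at most twice the supremum norm of the driving Brownian motion. Finally, $\|Z-Z_0\|_T$ has bounded moments. Hence $\|Z^{\ep,+}-Z\|_T$ has $L^{2p}$ norm $O(1/\ep)$. By Cauchy--Schwarz and \eqref{e:main} with $q=4p$, its $L^p$ norm is at most $C_p\ep\Lambda$.

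\emph{The lower bound $c\ep$.} Let $z$ be in the spine. Then $Y_0=0$, and the event $\{Y_T>c,\ S_T>c\}$ has positive probability for some $c>0$. Given $Y$, the variable $X_T$ is Gaussian with variance $S_T$. So on this event, for small $\ep$, $\dist(X_T,\ep\Z)\ge\ep/4$ with conditional probability at least $1/4$. Thus, with probability bounded below, $Z_T$ is at distance at least $\ep/8$ from the set in which $Z^{\ep,+}_T$ takes its values. Both distances are therefore at least $c\ep$.

\emph{The lower bound in \eqref{e:prok}.} Let $a=c_1\delta^{1/2}$, where $c_1>0$ will be chosen below. For small $\ep$ we have $\ep\le a<h_0$. Suppose that $d_{\rm P}(\ep,z)<a/2$ for all $z\in G$. By the definition of the Prokhorov distance, for $z\in G$ and $t\le T$,
\[
 \P^z(\tau_a\le t)\le\P\Bigl(\max_{s\le t}Y_s\ge\frac a2\Bigm|Y_0=0\Bigr)+\frac a2 .
\]
Average over $z\in G$, and integrate against $\lambda e^{-\lambda t}\,dt$ with $\lambda=a^{-2}$. By Lemmas~\ref{l:cell} and~\ref{l:sticky},
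\[
 \varphi_{a,R}(\lambda)\le\varphi_{a/2,R_0}(\lambda)+\frac a2+e^{-T/a^2},
 \qquad R_0(\lambda)=\frac{\alpha}{2\lambda}.
\]
Since $R_0(\lambda)=\alpha a^2/2$ and $H_{a/2}(\lambda)\ge ca$, the right side is at most $Ca$. On the left, $\lambda\le\ep^{-2}$ implies $R(\lambda)\ge\rho/2\ge c\delta$. Also $H_a(\lambda)\le a$ and $\cosh ak=\cosh\sqrt2$. So the left side is at least $c\delta/a$. We conclude that $c\delta\le Ca^2=Cc_1^2\delta$, where $c$ and $C$ do not depend on $c_1$. This is false for small $c_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:pde}]
The first estimate is \eqref{e:wass} with $p=1$. By \eqref{e:wass} with $p=2$, the $L^2$ norms of $X^\ep_t-x$ and $X_t-x$ differ by at most $C\ep\Lambda$. Since $\E|X_t-x|^2=\E S_t\le T$, the second estimate follows.
\end{proof}

\section{Comb-Shaped Graphs (Theorem~\ref{t:graph}).}\label{s:graph}

\begin{proof}[Proof of Theorem~\ref{t:graph}]
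We follow Section~\ref{s:domain}, with $w=0$ and with the gates replaced by the junctions. The graph has the same reflection symmetries as $\Omega_\ep$. It\^o's formula holds without boundary terms for functions that satisfy \eqref{e:glue} and have zero derivative at the tips \cite{FS}. Apart from this, the geometry entered the proof in four places.

\emph{The cell problem.} On the spine, $u(z)=\E^ze^{-\lambda\tau_a}$ is a multiple of $\cosh k(\ep/2-\hat x)$. So \eqref{e:glue} reads $u=R(\lambda)\partial_yu$ at the junctions, where
\[
 R(\lambda)=\frac{\alpha\ep}{2k}\coth\frac{k\ep}2=\frac\alpha{2\lambda}+\sum_{n\ge1}\frac\alpha{\lambda+2\pi^2n^2/\ep^2}.
\]
This is admissible with $\beta=\alpha/2$ and $\rho=\alpha\ep^2/12$. Together with \eqref{e:ode} it replaces Lemma~\ref{l:cell}, since Section~\ref{s:domain} only uses $0<\rho\le C\delta$.

\emph{Independence of the ascents and descents.} This is now exact, because every descent ends at a junction.

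\emph{The supersolution.} In Lemma~\ref{l:occ}, take $g=\psi(y)$ on the teeth, and
\[
 g=\frac{\alpha\ep}2\Bigl(\Bigl(\frac\ep2-\hat x\Bigr)^2-\frac{\ep^2}4\Bigr)
\]
on the spine. This function is continuous, satisfies \eqref{e:glue}, is constant on $M$, and is $O(\ep^3)$ on the spine. Its second derivative along the edges is $-\one_{F_0}+\alpha\ep\one_{F_1}$. Hence \eqref{e:super} holds, and the rest of that proof is unchanged.

\emph{The initial ascent.} In Lemma~\ref{l:first}, take $\varsigma=\tau_M$. All points of $M$ are equivalent by periodicity, so \eqref{e:regen} holds without splitting. The bound on $1-p$ and \eqref{e:forget} follow directly from Lemma~\ref{l:occ} and Khas'minskii's lemma.

With these changes Section~\ref{s:domain} proves \eqref{e:main} on $\mathcal C_\ep$. The first two parts of the proof of Theorem~\ref{t:sharp} apply as written, and give the remaining assertions.
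\end{proof}

\begin{thebibliography}{99}

\bibitem{Ana} A.~Anagnostakis, \emph{General diffusions on metric graphs as limits of space-time Markov chains}, arXiv:2507.23724.

\bibitem{ALV} A.~Anagnostakis, A.~Lejay and D.~Villemonais, \emph{General diffusion processes as the limit of time-space Markov chains}, arXiv:2206.03713.

\bibitem{AKU} S.~Ankirchner, T.~Kruse and M.~Urusov, \emph{Wasserstein convergence rates for random bit approximations of continuous Markov processes}, arXiv:1903.07880.

\bibitem{BH} R.~F.~Bass and P.~Hsu, \emph{The semimartingale structure of reflecting Brownian motion}, Proc. Amer. Math. Soc. \textbf{108} (1990), 1007--1010.

\bibitem{CLNV} L.~Carillo, T.~Leli\`evre, T.~Normand and U.~Vaes, \emph{A spectral approach to the narrow escape problem in two-dimensional domains}, arXiv:2608.05007.

\bibitem{CINP} S.~Cohn, G.~Iyer, J.~Nolen and R.~L.~Pego, \emph{Anomalous diffusion in comb-shaped domains and graphs}, arXiv:1809.01601.

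\bibitem{CCFR} E.~Cs\'aki, M.~Cs\"org\H o, A.~F\"oldes and P.~R\'ev\'esz, \emph{Strong limit theorems for a simple random walk on the 2-dimensional comb}, arXiv:0902.4369.

\bibitem{FS} M.~Freidlin and S.-J.~Sheu, \emph{Diffusion processes on graphs: stochastic differential equations, large deviation principle}, Probab. Theory Related Fields \textbf{116} (2000), 181--220.

\bibitem{FT} M.~Fukushima and M.~Tomisaki, \emph{Construction and decomposition of reflecting diffusions on Lipschitz domains with H\"older cusps}, Probab. Theory Related Fields \textbf{106} (1996), 521--557.

\bibitem{HS} D.~Holcman and Z.~Schuss, \emph{The narrow escape problem}, SIAM Rev. \textbf{56} (2014), 213--257.

\bibitem{Hsu} W.-T.~Hsu, \emph{Asymptotic analysis on narrow tubes: narrow escape problems and diffusion processes}, arXiv:2508.15060.

\bibitem{Kent} J.~T.~Kent, \emph{Eigenvalue expansions for diffusion hitting times}, Z. Wahrsch. Verw. Gebiete \textbf{52} (1980), 309--319.

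\bibitem{Kha} R.~Z.~Khas'minskii, \emph{On positive solutions of the equation $\mathfrak Au+Vu=0$}, Theory Probab. Appl. \textbf{4} (1959), 309--318.

\bibitem{KMT} J.~Koml\'os, P.~Major and G.~Tusn\'ady, \emph{An approximation of partial sums of independent RV's, and the sample DF. I, II}, Z. Wahrsch. Verw. Gebiete \textbf{32} (1975), 111--131, and \textbf{34} (1976), 33--58.

\bibitem{MR} F.~Merlev\`ede and E.~Rio, \emph{Strong approximation for additive functionals of geometrically ergodic Markov chains}, Electron. J. Probab. \textbf{20} (2015), no.~14.

\bibitem{Num} E.~Nummelin, \emph{A splitting technique for Harris recurrent Markov chains}, Z. Wahrsch. Verw. Gebiete \textbf{43} (1978), 309--318.

\bibitem{Spi} K.~Spiliopoulos, \emph{Wiener process with reflection in non-smooth narrow tubes}, Electron. J. Probab. \textbf{14} (2009); arXiv:1004.2991.

\bibitem{Young} W.~R.~Young, \emph{Arrested shear dispersion and other models of anomalous diffusion}, J. Fluid Mech. \textbf{193} (1988), 129--149.

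\end{thebibliography}
\end{document}
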